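\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill\rule{4pt}{8pt}\bigbreak}
\newcommand{\claim}[2]{\par\bigskip\noindent(#1) {\em #2}\par\bigskip\noindent\ignorespaces}
\newcommand{\EE}{\mathbb{E}}

\title{A proof of the bipartite Caccetta-H\"aggkvist conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Seymour and Spirkl conjectured that a bipartite digraph with $n$ vertices on each side and minimum out-degree greater than $n/(k+1)$ contains a directed cycle of length at most $2k$. They verified this for $k\in\{1,2,3,4,6\}$ and for $k\ge 224{,}539$. We prove it for every $k$. Indeed, if the out-degrees on the two sides are at least positive fractions $\alpha$ and $\beta$ of the opposite side, then $\alpha+\beta>2/(k+1)$ suffices. For $k\ge2$, the only exceptions at equality are blow-ups of a cycle.

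They also conjectured that $k\alpha+\beta>1$ suffices, which would imply the Caccetta-H\"aggkvist conjecture. We prove this when $\alpha$ and $\beta$ differ by a factor of at most $c\sqrt k$, for an absolute constant $c>0$.
\end{abstract}

\section{Introduction}

Caccetta and H\"aggkvist~\cite{ch} proposed the following in 1978.

\begin{thm}\label{CH}
{\bf Conjecture (\cite{ch}):} Let $k\ge1$ be an integer. A digraph with $n>0$ vertices and minimum out-degree at least $n/k$ has girth at most $k$.
\end{thm}
(Our digraphs are finite, with no loops or parallel edges, although cycles of length two are allowed. Walks, paths and cycles are directed, and the {\em girth} is the length of a shortest cycle.) This is open for every $k\ge3$; see~\cite{survey} for background. Seymour and Spirkl~\cite{ss} found a bipartite counterpart, and showed that it would follow from \ref{CH}.

\begin{thm}\label{bipconj}
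{\bf Conjecture (\cite{ss}):} Let $k\ge1$ be an integer. A bipartite digraph whose two parts both have size $n>0$, and whose minimum out-degree exceeds $n/(k+1)$, has girth at most $2k$.
\end{thm}
Their main theorem establishes \ref{bipconj} for $k=1,2,3,4,6$ and for $k\ge224{,}539$. They also settled the case when all in-degrees and out-degrees are equal. We know of no later progress. Our first result is:

\begin{thm}\label{main}
Conjecture \ref{bipconj} holds for every $k\ge1$.
\end{thm}

We will prove more than this. Following~\cite{ss}, a non-null digraph is {\em $(\alpha,\beta)$-compliant} via a bipartition $(A,B)$ if the out-degrees are at least $\beta|B|$ in $A$ and at least $\alpha|A|$ in $B$. A {\em uniform blow-up} of the $(2k+2)$-cycle is a digraph whose vertex set is partitioned into nonempty sets $V_1,\ldots,V_{2k+2}$, with $|V_i|=|V_{i+2}|$, and whose edges are all the pairs from $V_i$ to $V_{i+1}$ (subscripts are modulo $2k+2$). These digraphs show that the bound in \ref{bipconj} cannot be lowered.

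\begin{thm}\label{sum}
Let $k\ge2$, and let $\alpha,\beta>0$ with $\alpha+\beta\ge2/(k+1)$. If $G$ is $(\alpha,\beta)$-compliant and has girth more than $2k$, then $G$ is a uniform blow-up of the $(2k+2)$-cycle, and consequently $\alpha=\beta=1/(k+1)$.
\end{thm}
This implies \ref{main} for $k\ge2$; and when $k=1$ there are more than $n^2$ edges, so two of them form a cycle. That $\alpha+\beta>2/(k+1)$ forces girth at most $2k$ was previously known for $k\le4$~\cite{ss}. The proof of \ref{sum}, given in sections \ref{sec:count}--\ref{sec:main}, is self-contained.

There is a second and much stronger conjecture in~\cite{ss}.

\begin{thm}\label{genconj}
{\bf Conjecture (\cite{ss}):} Let $k\ge1$, and let $\alpha,\beta>0$ with $k\alpha+\beta>1$. Then every $(\alpha,\beta)$-compliant digraph has girth at most $2k$.
\end{thm}
It is proved there for $k\le2$. Letting $\beta$ tend to zero yields \ref{CH}, and we do not prove \ref{genconj} in full. In section \ref{sec:large} we prove it in the following range.

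\begin{thm}\label{ratio}
There is an absolute constant $c>0$ such that \ref{genconj} holds whenever $\max(\alpha/\beta,\beta/\alpha)\le c\sqrt k$.
\end{thm}
For each integer $r\ge1$ there is a digraph of girth more than $2k$ that is $(\frac{r}{kr+1},\frac1{kr+1})$-compliant~\cite{ss}. So \ref{ratio} is sharp at all these points with $r\le c\sqrt k$. It may be compared with Shen's theorem~\cite{shengirth} that \ref{CH} holds when the out-degree is small relative to the girth.

Our approach starts from that of Seymour and Spirkl for large $k$. They observed that if the ball around a vertex grows too slowly on one side of the bipartition, then it is very large on the other; that few vertices can behave like this; and that any such vertex makes the in-degrees uneven, which helps in a Cauchy-Schwarz argument. The difficulty is that the argument samples vertices in proportion to their in-degree, and so may give the exceptional vertices too much weight. We control this with a further counting inequality, \ref{count}(b). Then, instead of bounding the number of exceptional vertices, we bound the deficit of each ball on one side by a multiple of its surplus on the other.

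\section{Preliminaries}

From now on $k\ge2$, and
$$s=\lfloor k/2\rfloor,\qquad t=\lceil k/2\rceil,\qquad h=1/(k+1).$$
We write $N^+(X)$ for the set of out-neighbours of members of $X$. We often use the fact that a closed walk of positive length is at least as long as the girth.

Let $G$ be $(\alpha,\beta)$-compliant via $(A,B)$, where $\alpha,\beta>0$. If $X$ is a subset of one part, its {\em density} $\|X\|$ is $|X|$ divided by the size of that part. We call $G$ {\em out-regular} if vertices in the same part have the same out-degree. This can be arranged by deleting edges, without losing compliance. Each statement below has a mirror image, obtained by exchanging $(A,\alpha)$ with $(B,\beta)$.

For a vertex $v$ and $i\ge1$, let $P_i(v)$ be the set of ends of walks from $v$ of odd length at most $2i-1$. Let $Q_i(v)$ be the set of ends of walks from $v$ of positive even length at most $2i$. We omit $v$ when it is clear. Thus
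$$Q_i=N^+(P_i),\qquad P_{i+1}=P_1\cup N^+(Q_i).$$
Let $p_i=\|P_i\|$ and $q_i=\|Q_i\|$. Put $(a,b)=(\alpha,\beta)$ if $v\in B$, and $(a,b)=(\beta,\alpha)$ if $v\in A$, and define
$$d_i=ia-p_i,\qquad e_i=q_i-ib,\qquad D(v)=d_s+d_t,\qquad F(v)=e_s+e_t.$$
We call $D(v)$ the {\em deficit} and $F(v)$ the {\em surplus} of $v$. Note that $d_1\le0\le e_1$. The following observation also underlies~\cite[4.1]{ss}.

\begin{thm}\label{trap}
Let $G$ have girth more than $2k$, let $v\in V(G)$, and let $1\le j\le k$.
\begin{enumerate}[(a)]
\item If $\ell=d_{j+1}-d_j>0$, then $G[P_j\cup Q_j]$ is $(\ell/p_j,\,b/q_j)$-compliant via $(P_j,Q_j)$.
\item If $\ell=e_j-e_{j+1}>0$, then $G[P_{j+1}\cup Q_j]$ is $(a/p_{j+1},\,\ell/q_j)$-compliant via $(P_{j+1},Q_j)$.
\end{enumerate}
Neither subdigraph contains $v$.
\end{thm}
\Proof
In (a), all out-neighbours of $P_j$ lie in $Q_j$. All out-neighbours of $Q_j$ lie in $P_j$, except for those in the set $P_{j+1}\setminus P_j$, which has density $a-\ell$. In (b), similarly, $N^+(Q_j)\subseteq P_{j+1}$, and $Q_{j+1}\setminus Q_j$ has density $b-\ell$. Finally $v\notin Q_j$ because of the girth. This proves \ref{trap}.~\bbox

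\section{Previous results}

We need only one earlier theorem, and only for \ref{ratio}. It is Shen's refinement of a result of Chv\'atal and Szemer\'edi~\cite{cs}.

\begin{thm}[\cite{shen}]\label{shen}
A digraph with $n>0$ vertices and minimum out-degree at least $r\ge1$ has girth at most $n/r+73$.
\end{thm}
We use it in the following local form.

\begin{thm}\label{ball}
Let $H$ be a digraph with girth more than $k$, let $x\in V(H)$, let $1\le i\le k$, and let $r>0$. Suppose that every vertex at distance less than $i$ from $x$, including $x$, has out-degree at least $r$. Then at least $(i-73)r$ vertices have distance between $1$ and $i$ from $x$.
\end{thm}
\Proof
We may assume that $i>73$ and, by rounding up, that $r$ is an integer. Let $T$ be the set of vertices in question, and let $m=k+1-i$. Add to $H[T]$ disjoint sets $L_1,\ldots,L_m$ of $r$ new vertices each. Add all edges from the vertices at distance exactly $i$ to $L_1$, from each $L_j$ to $L_{j+1}$, and from $L_m$ to $N^+(x)$. The result has minimum out-degree at least $r$, and a cycle through a new vertex has length at least $(i-1)+(m+1)=k+1$. By \ref{shen}, $|T|+mr\ge(k-72)r$. This proves \ref{ball}.~\bbox

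\section{Counting pairs}\label{sec:count}

Let $G$ be out-regular and $(\alpha,\beta)$-compliant via $(A,B)$, with $\alpha,\beta>0$. Choose an edge from $A$ to $B$ uniformly at random. Its tail is uniform in $A$. Let $\pi_B$ be the distribution of its head, and define $\chi_B\ge0$ by
$$\chi_B^2=|B|\sum_{v\in B}\pi_B(v)^2-1.$$
Define $\pi_A$ and $\chi_A$ symmetrically. Thus $\chi_B^2$ is the variance of $|B|\pi_B(v)$ when $v$ is uniform in $B$, and it is zero exactly when all in-degrees in $B$ are equal.

\begin{thm}\label{uneven}
For every $Y\subseteq B$ we have $(\pi_B(Y)-\|Y\|)^2\le\chi_B^2\|Y\|(1-\|Y\|)$. Consequently $\chi_B\ge2(q_j(v)-p_{j+1}(v))$ for all $v\in A$ and $j\ge1$.
\end{thm}
\Proof
The first statement is the Cauchy-Schwarz inequality for the covariance of $|B|\pi_B$ and the indicator of $Y$. For the second, take $Y=P_{j+1}(v)$. Then $\pi_B(Y)\ge q_j(v)$, because $N^+(Q_j(v))\subseteq Y$. This proves \ref{uneven}.~\bbox

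Let $\EE_\pi$ denote expectation over $v\in B$ with distribution $\pi_B$, and let $\EE_B$ denote expectation over uniform $v\in B$. Part (a) of the next result is essentially the count in~\cite[5.1 and 5.5]{ss}, and a version of (c) appears in the proof of~\cite[6.1]{ss}.

\begin{thm}\label{count}
If $G$ has girth more than $2k$, then
\begin{enumerate}[(a)]
\item $\beta(1+\chi_B^2)+\EE_\pi(p_s+p_t)\le1$;
\item $\EE_\pi(q_s+q_t)+\EE_B(p_s+p_t)\le2$;
\item $\EE_B(q_s+q_t)\le1$.
\end{enumerate}
\end{thm}
\Proof
Let $uv$ be a uniform edge from $A$ to $B$. Independently, let $u'$ be uniform in $A$, and let $v',v''$ be uniform in $B$. Consider the following three events:
\begin{itemize}
\item $u'v$ is an edge;
\item $u'\in P_t(v)$;
\item $u\in Q_s(u')$, and $u'v$ is not an edge.
\end{itemize}
They are pairwise disjoint, since there is no closed walk of positive length at most $2k$. The first has probability at least $\beta|B|\sum_{y\in B}\pi_B(y)^2=\beta(1+\chi_B^2)$, and the second has probability $\EE_\pi p_t$.

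To bound the third, fix $u,u'\in A$, and let $n(u,u')$ be the number of $y\in N^+(u')$ with $u\in P_s(y)$. It is zero unless $u\in Q_s(u')$. No such $y$ belongs to $N^+(u)$, and so
$$n(u,u')\le|N^+(u')\setminus N^+(u)|=|N^+(u)\setminus N^+(u')|.$$
Sum this over all pairs with $u\in Q_s(u')$, and divide by $|A|$ times the number of edges from $A$ to $B$. The left side becomes $\EE_\pi p_s$, and the right side becomes the probability of the third event. This proves (a).

For $(i,j)=(s,t)$ or $(t,s)$, the events $v'\in Q_i(v)$ and $u\in P_j(v')$ are disjoint, since together they give a closed walk of length at most $2i+(2j-1)+1=2k$. Their probabilities are $\EE_\pi q_i$ and $\EE_Bp_j$. Adding the two resulting inequalities gives (b). Finally, (c) holds because the events $v''\in Q_s(v')$ and $v'\in Q_t(v'')$ are disjoint. This proves \ref{count}.~\bbox

We deduce a rough bound, valid for all $\alpha,\beta$. The recursion in its proof is a familiar one; compare~\cite[Lemma 2.3]{gv}. For $k\ge3$, define
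$$\delta=2.5\ \text{ if }k=3,\qquad\delta=0.7k+0.5\ \text{ if }k\ge4.$$
Note that $\delta\ge(k+1)/2\ge t$.

\begin{thm}\label{rough}
Let $k\ge3$ and $\alpha,\beta>0$. If some $(\alpha,\beta)$-compliant digraph has girth more than $2k$, then $1/\alpha\ge\delta+(k+1)\beta$, and symmetrically $1/\beta\ge\delta+(k+1)\alpha$.
\end{thm}
\Proof
Choose such a digraph, out-regular, with as few vertices as possible. For $v\in B$ and $1\le j<t$, minimality and \ref{trap}(a) imply that $d_{j+1}-d_j<\alpha p_j$, that is, $1-p_{j+1}<(1-\alpha)(1-p_j)$. Hence $1-p_i\le(1-\alpha)^i$ for $i\le t$, and \ref{count}(a) gives
$$1+\beta\le(1-\alpha)^s+(1-\alpha)^t.$$
If $k=3$, it follows that $\alpha(2.5+4\beta)\le6.5\alpha-12\alpha^2+4\alpha^3$. The maximum of the right side on $[0,1]$ is attained at $1-\sqrt{11/24}$, and is less than $0.99$, as required.

Now let $k\ge4$, and suppose that $1/\alpha<\delta+(k+1)\beta$. Put $u=-\ln(1-\alpha)$. Since $u\ge2\alpha/(2-\alpha)$, we have $1/u\le1/\alpha-1/2$, and therefore
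$$ku/2>\frac1{1.4+2(1+1/k)\beta}.$$
Also $1+\beta\le e^{-su}+e^{-tu}$, and the right side decreases with $u$.

If $k=4$, we obtain $\ln(1+\beta)+1/(1.4+2.5\beta)<\ln2<0.7$. If $k\ge5$, then with $x=1/(1.4+2.4\beta)$ we obtain $1+\beta<2e^{-x}\cosh(x/k)$, and so
$$\ln(1+\beta)+\frac1{1.4+2.4\beta}<\ln2+\frac{x^2}{50}<0.704.$$
Using $\ln(1+\beta)\ge2\beta/(2+\beta)$ and clearing denominators, these two inequalities imply respectively
$$0.04-0.68\beta+3.25\beta^2<0\qquad\text{and}\qquad0.0288-0.5648\beta+3.1104\beta^2<0.$$
Both quadratics have negative discriminant, a contradiction. This proves \ref{rough}.~\bbox

\section{Deficit and surplus}

Let $\alpha,\beta>0$ with $\alpha+\beta=2h$. We say that an $(\alpha,\beta)$-compliant digraph $G$ is {\em critical} if it is out-regular, it has girth more than $2k$, and no subdigraph with fewer vertices is $(\alpha',\beta')$-compliant with $\alpha',\beta'>0$ and $\alpha'+\beta'>2h$. Given a vertex $v$, we write $n_j=q_j/b=j+e_j/b$.

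\begin{thm}\label{growth}
Let $k\ge3$, let $G$ be critical, and let $v$ be a vertex with $d_i>0$, where $i\le t$. Then there exists $m$ with $1\le m<i$ such that $n_m>\delta$, $e_m\le e_{m+1}\le\cdots\le e_i$, and
$$d_i\le a\sum_{j=m}^{i-1}jr_j,\qquad\text{where }\ r_j=\min\bigl(2h-1/n_j,\ h(n_j-\delta)\bigr).$$
\end{thm}
\Proof
Choose $m<i$ maximal with $d_m\le0$. For $m<j\le i$ we have $p_j<ja\le\delta a$, and so $e_j\ge e_{j-1}$ by \ref{trap}(b) and \ref{rough}. Since $d_{m+1}>d_m$, \ref{trap}(a) and \ref{rough} give $n_m>\delta$. Hence $n_j>\delta$ and $0<r_j<1$ for $m\le j<i$.

For these $j$, we claim that $d_{j+1}-d_j\le r_jp_j$. This is clear if the left side is not positive. Otherwise it follows by applying criticality and \ref{rough} to the subdigraph in \ref{trap}(a). As $p_j=ja-d_j$, we obtain
$$d_{j+1}\le(1-r_j)d_j+ajr_j.$$
The first term on the right is at most $0$ when $j=m$, and at most $d_j$ when $m<j<i$. This proves \ref{growth}.~\bbox

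\begin{thm}\label{compare}
Let $k\ge3$, let $G$ be critical, and let $M=0.228(k-1)h$. Then every vertex $v$ satisfies $D(v)\le M(a/b)F(v)$.
\end{thm}
\Proof
We show that $d_i\le M(a/b)e_i$ for all $i\le t$. This is clear if $d_i\le0\le e_i$.

Suppose that $e_i<0$. Then $e_{j+1}<e_j$ for some $j<i$, and so $p_i>\delta a$ by \ref{trap}(b) and \ref{rough}. Thus $d_i<-(\delta-t)a$. On the other hand $e_i\ge-(t-1)b$, and $M(t-1)\le0.114(k-1)\le0.2k-0.1\le\delta-t$. The claim follows.

Finally suppose that $d_i>0$, and take $m$ as in \ref{growth}. Put $y=e_i/b$. Then $y\ge n_m-m>0$, and $n_j\le j+y$ for $m\le j<i$. For $0\le x\le1$, let
$$g(x)=\frac1{1+\sqrt{1-x}},\qquad f(x)=xg(x)^2=\frac{1-\sqrt{1-x}}{1+\sqrt{1-x}}.$$
Writing $g=g(x)$, we have $2g-g^2x=1$, and $g^2(x+z)+1/(x+z)\ge2g$ for all $z>0$. Hence $1-1/(x+z)\le g^2z$. With $x=2hj$ and $z=2hy$ this gives
$$jr_j\le j\left(2h-\frac1{j+y}\right)\le2h\,f(2hj)\,y.$$
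The function $f$ is nonnegative and convex, and $(2t-1)h\le1-h$. Therefore
$$\sum_{j=1}^{t-1}2hf(2hj)\le\int_h^{1-h}f\le(1-2h)\int_0^1f=(k-1)h\,(3-4\ln2)<M.$$
So $d_i\le May$ by \ref{growth}. This proves \ref{compare}.~\bbox

We also need an elementary inequality. Let $\theta=3/8$ if $k=3$, and $\theta=(1+4h)/5$ if $k\ge4$. In both cases $h(\delta-t+1)\ge\theta$.

\begin{thm}\label{numeric}
Let $k\ge3$, $\lambda>0$, and $0\le\eta\le\min\bigl(0.8h,\ 2\lambda(1+\lambda)/(k-1)\bigr)$. Suppose that
$$\mu=2\lambda\cdot\frac{1-\eta}{1+\eta}\cdot\frac{k+1}{k-2}<1.$$
Then
$$T(\lambda,\eta):=\frac{(1+\lambda)(1-\eta)\theta}{1-\mu}-h-kh\eta>\frac{1+9\lambda}8.$$
\end{thm}
\Proof
We must show that
$$\Delta=(1-\mu)\left(\frac{1+9\lambda}8+h+kh\eta\right)-(1+\lambda)(1-\eta)\theta$$
is negative. If $k=3$, then $\mu\ge16\lambda/3$ and $\eta\le\lambda(1+\lambda)$, and so $\Delta\le-5\lambda/4-6\lambda^2+9\eta/8<0$.

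Let $k\ge4$. Since $(1-\eta)/(1+\eta)\ge1-1.6h$, we have $\mu\ge2\lambda(1+1.4/(k-2))$; in particular $\lambda<1/2$. The coefficient of $\eta$ in the expression for $\Delta$ is at most
$$(1-2\lambda)(1-h)+(1+\lambda)(1+4h)/5\le1.2(1-\lambda),$$
so the terms containing $\eta$ contribute at most $2.4\lambda/(k-1)$. Expanding the others gives $\Delta\le-c_0+c_1\lambda-c_2\lambda^2$, where
$$c_0=0.075-0.2h,\qquad c_1=0.675-2.8h+\frac{2.4}{k-1}-\frac{0.35+2.8h}{k-2},\qquad c_2=2.25+\frac{3.15}{k-2}.$$
If $k=4$, then $(c_0,c_1,c_2)=(0.035,0.46,3.825)$, and $c_1^2<4c_0c_2$. If $k\ge5$, then $c_1\le0.675$, because $2.4/(k-1)=2.4h+4.8h/(k-1)$ and $0.35\ge2h$. Moreover
$$4c_0c_2\ge4(0.075-0.2h)(2.25+3.15h)\ge0.4625>0.675^2,$$
since the middle expression is decreasing for $0\le h\le1/6$. In each case $\Delta<0$. This proves \ref{numeric}.~\bbox

\section{Girth $2k$}\label{sec:main}

The next statement is the heart of the proof of \ref{sum}.

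\begin{thm}\label{core}
If $G$ is critical, then $\alpha=\beta=h$, $\chi_A=\chi_B=0$, and $D(v)\le0$ for every vertex $v$.
\end{thm}
\Proof
By symmetry, let $\alpha=h(1+\eta)$ and $\beta=h(1-\eta)$, where $0\le\eta<1$. For $S\in\{A,B\}$, let $\lambda_S$ be the least $\lambda\ge0$ such that $D(v)\le\lambda F(v)$ for all $v\in S$. This exists for $k\ge3$ by \ref{compare}, and it is zero for $k=2$ since $d_1\le0$.

\claim{1}{We have
\begin{align*}
(1-\eta)\chi_B^2+(k-1)\eta&\le2\lambda_B+\lambda_B^2(1+k\eta),\\
(1+\eta)\chi_A^2-(k-1)\eta&\le2\lambda_A+\lambda_A^2(1-k\eta).
\end{align*}}
Write $\lambda=\lambda_B$. By \ref{count}(c), $\EE_BF\le1-k\beta=h(1+k\eta)$. So by \ref{count}(b),
$$\EE_\pi F\le2-k(\alpha+\beta)+\EE_BD\le2h+\lambda h(1+k\eta).$$
By \ref{count}(a),
$$\beta\chi_B^2+(k\alpha+\beta-1)\le\EE_\pi D\le\lambda\EE_\pi F.$$
Since $k\alpha+\beta-1=h(k-1)\eta$, the first inequality follows. The second is its mirror image. This proves (1).

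\bigskip
If $k=2$, the result follows from (1): adding the inequalities gives $\chi_A=\chi_B=0$, and then the first gives $\eta=0$. So we assume that $k\ge3$.

\claim{2}{$\eta<0.8h$.}
By \ref{rough}, $(k+1)/(1+\eta)\ge\delta+1-\eta$, where $\delta\ge0.7(k+1)-0.3$. Hence $1+\eta\le(k+1)/\delta\le1.6$. It follows that $(k+1)/(1+\eta)>0.7(k+1)$, and so $\eta<3/7$.

Let $R=(1+\eta)/(1-\eta)$. By \ref{compare}, $\lambda_B\le0.228(k-1)hR$, and so (1) implies that
$$\eta\le0.456hR+0.052(1-2h)h(1+k\eta)R^2.$$
The right side is convex in $\eta$. Thus it suffices to check that this inequality fails at $\eta=3/7$ and at $\eta=0.8h$. At $\eta=3/7$ we have $R=2.5$, and the right side is at most $1.14h+0.325\cdot3/7<0.425<3/7$. At $\eta=0.8h$ the right side is $h$ times
$$0.456R+0.052(1-2h)(1.8-0.8h)R^2.$$
If $k=3$ then $R=1.5$, and this is less than $0.78$. If $k\ge4$ then $R<1.39$ and $(1-2h)R\le1$, and it is less than $0.77$. This proves (2).

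\claim{3}{If $\lambda_B>0$ then $\chi_A^2>2\lambda_B(1+\lambda_B)$; and if $\lambda_A>0$ then $\chi_B^2>2(1+\eta)^2\lambda_A(1+\lambda_A)$.}
Let $\lambda=\lambda_S>0$. By its minimality, some $v\in S$ has $D(v)=\lambda F(v)>0$. Choose $i\in\{s,t\}$ with $d_i$ maximum, so that $d_i\ge D(v)/2>0$. Take $m$ as in \ref{growth}, and put
$$z=n_{i-1}-\delta>0,\qquad Y=b(z+\delta-t+1)>0.$$
By (2), $b\ge1/(k+2)$. Thus for $m\le j<i$ we have $n_j\le n_i-1\le k+1$, and so $r_j\le h\min(1,n_j-\delta)$. Since $0<n_j-\delta\le z-(i-1-j)$, the sum of these $r_j$ is at most $hz$. Hence $d_i\le(i-1)ahz$. We claim that
$$D(v)\le(k-2)ahz\qquad\text{and}\qquad F(v)\ge2Y.$$
Suppose first that $i=s$. Then $D(v)\le2(s-1)ahz$, and $e_s\ge e_{s-1}=b(z+\delta-s+1)$. Either $t=s$, or $t=s+1$ and $e_t\ge e_s-b$, and the claim follows in both cases. Now suppose that $i=t=s+1$. Then $e_t\ge e_s=Y$. Also $d_s\le(s-1)ahz$: if $d_s>0$, this follows by the argument just given, since $n_{s-1}\le n_s$. So the claim holds again.

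Consequently $2\lambda Y\le D(v)\le(k-2)ahz$. In other words $bz\ge\mu Y$, where
$$\mu=2\lambda\cdot\frac ba\cdot\frac{k+1}{k-2}.$$
Therefore $(1-\mu)Y\ge Y-bz\ge\theta b/h$, and in particular $\mu<1$. Let $\tau=q_{i-1}-p_i$. Since $q_{i-1}=Y+(t-1)b$ and $d_i\ge\lambda Y$, we have
$$\tau\ge(1+\lambda)Y+(t-1)b-ta\ge\frac{(1+\lambda)\theta b}{(1-\mu)h}+(t-1)b-ta.$$

If $S=B$, then $(t-1)b-ta\ge-h-kh\eta$, and so $\tau\ge T(\lambda,\eta)$. By (1) and (2), the hypotheses of \ref{numeric} hold. So \ref{uneven} gives $\chi_A\ge2\tau>(1+9\lambda)/4$.

If $S=A$, then $b/h=1+\eta$, $b/a\ge1$ and $(t-1)b-ta\ge-h$. So $\tau\ge(1+\eta)(T(\lambda,0)+h)-h\ge(1+\eta)T(\lambda,0)$, and in the same way $\chi_B>(1+\eta)(1+9\lambda)/4$.

Since $(1+9\lambda)^2-32\lambda(1+\lambda)=(1-7\lambda)^2\ge0$, this proves (3).

\bigskip
Adding the inequalities in (1), and using $k\eta<1$, we find that
$$\bigl[(1+\eta)\chi_A^2-2\lambda_B(1+\lambda_B)\bigr]+\bigl[(1-\eta)\chi_B^2-2\lambda_A(1+\lambda_A)\bigr]\le0.$$
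By (2), $(1-\eta)(1+\eta)^2\ge1$. So by (3) each bracket is nonnegative, and is positive unless the $\lambda$ in it is zero. Hence $\lambda_A=\lambda_B=0$ and $\chi_A=\chi_B=0$, and then $\eta=0$ by (1). This proves \ref{core}.~\bbox

\noindent{\bf Proof of \ref{sum}.}\ \
We use induction on $|V(G)|$. Adding any edge between the two parts of a uniform blow-up of the $(2k+2)$-cycle creates a cycle of length at most $2k$. So we may delete edges, and assume that $G$ is out-regular. We may also reduce $\alpha,\beta$ so that their sum is $2h$. Then $G$ is critical by the inductive hypothesis, and \ref{core} applies.

In particular $\pi_B$ is uniform, and $p_s+p_t\ge kh$ at every vertex. Apply \ref{count}(a) with $\beta$ replaced by the actual density of the out-neighbourhoods of vertices in $A$. We deduce that this density is $h$, and that $D(v)=0$ for all $v\in B$. The same holds with the parts exchanged. Thus every out-neighbourhood and every in-neighbourhood has density $h$.

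\claim{1}{$p_2(v)\le2h$ for every vertex $v$.}
If $k=2$, this holds because $P_2(v)$ contains no in-neighbour of $v$. Let $k\ge3$. Suppose that $d_{j+1}>d_j$ for some $j<t$, and choose $j$ minimum. By \ref{trap}(a), \ref{rough} and \ref{uneven}, $p_{j+1}\ge q_j>\delta h\ge th$. Hence $d_i\le0$ for $i\le j$ and $d_i<0$ for $j<i\le t$, contradicting that $D(v)=0$. So $0\ge d_1\ge\cdots\ge d_t$, and since $D(v)=0$ they are all zero. This proves (1).

\claim{2}{For every vertex $v$, all vertices in $P_1(v)$ have the same out-neighbourhood.}
We measure numbers of edges in units of $|A||B|$. There are $h^2$ edges from $P_1$ to $Q_1$. There are $hq_1$ edges leaving $Q_1$, and by (1) at most $h^2$ of them end in $P_2\setminus P_1$; the rest end in $P_1$. So there are at least $hq_1=p_1q_1$ edges between $P_1$ and $Q_1$. As there is no cycle of length two, each vertex of $P_1$ is joined to each vertex of $Q_1$ in exactly one direction.

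If $x,x'\in P_1$ have different out-neighbourhoods, then there exist $y\in N^+(x)\setminus N^+(x')$ and $y'\in N^+(x')\setminus N^+(x)$. But then $x,y,x',y'$ form a cycle of length four, a contradiction. This proves (2).

\bigskip
Choose a vertex $v$, and let $V_1=N^+(v)$ and $V_{i+1}=N^+(V_i)$ for $i\ge1$. By (2) and induction, $V_{i+1}$ is the out-neighbourhood of every vertex in $V_i$, and so has density $h$. If $V_i$ meets $V_j$ with $i<j$, there is a closed walk of length $j-i$, and so $j-i\ge2k+2$. Hence $V_1,\ldots,V_{2k+2}$ partition $V(G)$, and $V_{2k+3}=V_1$. This proves \ref{sum}, and with it \ref{main}.~\bbox

\section{Very large $k$}\label{sec:large}

In this section we prove \ref{ratio}. The idea is that each step at which a ball grows too slowly costs very little, but produces a large set of vertices with few in-neighbours.

\bigskip
\noindent{\bf Proof of \ref{ratio}.}\ \
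We take $c$ sufficiently small. Since $c\sqrt k\ge1$, we may then assume that $k$ is large. The constants implicit in $O(\cdot)$ and $\Omega(\cdot)$ are absolute and do not depend on $c$.

Suppose that $k\alpha+\beta>1$, and that $G$ is $(\alpha,\beta)$-compliant via $(A,B)$, with girth more than $2k$. We may assume that $G$ is out-regular. We may also assume that $\alpha\ge\beta$, since otherwise exchanging them increases $k\alpha+\beta$. Thus $\alpha>h$. We will show that $D(v)\le\beta\chi_B^2$ for every $v\in B$. Then \ref{count}(a) gives $k\alpha+\beta\le1$, a contradiction.

For $X\subseteq A$, let its {\em weight} be $w(X)=\|X\|/\alpha$; thus $w(A)<k+1$. Let $H$ be the digraph on $A$ in which $uu'$ is an edge if $G$ has a two-edge path from $u$ to $u'$. Then $H$ has girth more than $k$, and its out-neighbourhoods have weight at least one. By \ref{ball} with $i=k-1$, its in-neighbourhoods have weight at most $75$.

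Fix $v\in B$. Since $P_{j+1}$ consists of $P_j$ and its out-neighbours in $H$, \ref{ball} implies that $w(P_j)\ge j-74$ for $j\le t$. Say that $j$ is {\em slow} if $1\le j<t$ and $d_{j+1}>\max(d_j,0)$, and in that case put $\ell_j=(d_{j+1}-d_j)/\alpha$. Then
$$D(v)\le2\alpha\sum_{j\text{ slow}}\ell_j.$$
For $x\in P_j$, let $R^j_i(x)$ be the set of vertices at distance between $1$ and $i$ from $x$ in $H[P_j]$. Let $\rho=\lfloor s/4\rfloor$.

\claim{1}{For each slow $j$ there exists $x_j\in P_j$ with $w(R^j_\rho(x_j))\le825$.}
We omit the superscript $j$. For $x\in P_j$, let $f(x)$ be the distance in $H$ from $x$ to $P_{j+1}\setminus P_j$ (possibly infinite), and let $U_r=\{x\in P_j:f(x)\le r\}$. We have $w(P_{j+1})<j+1$, and $U_r$ is disjoint from $P_{j-r}$ when $r<j$. Hence
$$w(U_r)\le r+75\qquad\text{for all }r\ge0.$$
Also, by \ref{ball}, $w(R_i(x))\ge i-73$ whenever $i<f(x)$ and $i\le k$.

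Choose $x_0\in P_j$ with $m=w(R_s(x_0))$ minimum, and let $\omega=w(P_j)\le s+1$. Represent the vertices of $P_j$, in increasing order of $f$, by consecutive subintervals of $[0,\omega]$ with lengths equal to their weights. If the interval of $x$ contains the point $u$, then $f(x)\ge u-75$, and so $w(R_s(x))\ge\max(m,u-149)$. No two vertices $x,x'$ satisfy both $x\in R_s(x')$ and $x'\in R_s(x)$. Therefore
$$\frac{\omega^2}2\ge\int_0^\omega\max(m,u-149)\,du\ge\frac{\omega^2}2-149\omega+\frac{m^2}2,$$
and so $m=O(\sqrt k)$.

Since $w(U_{750})\le825$, there exists $r$ with $1\le r\le750$ such that $L=\{x\in P_j:f(x)=r\}$ has weight at most $1.1$. Let $y\in R_{3\rho}(x_0)\setminus U_r$, and let $z=w(R_\rho(y)\cap L)$. Every edge of $H$ leaving $P_j\setminus U_r$ ends in $L$. So in $H[P_j\setminus U_r]$, every vertex at distance less than $\rho$ from $y$ has an out-neighbourhood of weight at least $1-z$. By \ref{ball},
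$$(1-z)(\rho-73)\le w(R_\rho(y))\le m,$$
and so $z\ge0.9$, since $k$ is large.

Suppose that (1) is false. Then for each $x\in P_j$, the set $R_\rho(x)$ contains a vertex not in $U_r$. By the previous paragraph, $w(R_{2\rho}(x)\cap L)\ge0.9$ for all $x\in\{x_0\}\cup R_{2\rho}(x_0)$. Let $L'=R_{2\rho}(x_0)\cap L$. Then $w(L')\ge0.9$, and each $x\in L'$ satisfies
$$w(R_{2\rho}(x)\cap L')\ge w(L')-0.2>w(L')/2.$$
So some two vertices of $L'$ reach each other within $2\rho$ steps. This is impossible, since $H$ has girth more than $k\ge4\rho$. This proves (1).

\bigskip
Let $\sigma=\lfloor\rho/2\rfloor$. For each slow $j$, let $W_j\subseteq Q_j$ be the set of out-neighbours in $G$ of $\{x_j\}\cup R^j_{\sigma-1}(x_j)$.

\claim{2}{For each slow $j$, we have $\ell_j=O(1/k)$, $\|W_j\|=\Omega(k\beta)$, and $\pi_B(W_j)=O(\alpha)$.}
By \ref{trap}(a), each vertex of $Q_j$ has a set of out-neighbours in $P_j$ of weight at least $\ell_j>0$. So the out-neighbourhoods in $H[P_j]$ have weight at least $\ell_j$, and (1) and \ref{ball} give $\ell_j(\rho-73)\le825$.

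Next, consider the digraph on $Q_j$ whose edges correspond to the two-edge paths of $G$ with middle vertex in $P_j$. It has girth more than $k$ and minimum out-degree at least $\beta|B|$. Applying \ref{ball} at an out-neighbour of $x_j$, with $i=\sigma-1$, gives $\|W_j\|\ge(\sigma-74)\beta$.

Finally, $N^+(W_j)\subseteq R^j_\sigma(x_j)\cup(P_{j+1}\setminus P_j)$, and so $w(N^+(W_j))\le826$. Let $I$ be the set of vertices with an out-neighbour in $W_j$. In $H$, each vertex of $I$ has a set of out-neighbours in $N^+(W_j)$ of weight at least one, while in-neighbourhoods have weight at most $75$. Thus $w(I)\le75\cdot826$. Since $\pi_B(W_j)\le\|I\|$, this proves (2).

\claim{3}{If $j,j'$ are slow and $j'\ge j+900$, then $W_j\cap W_{j'}=\emptyset$.}
A vertex in both sets belongs to $Q_j$, and so has an out-neighbour $u\in P_j$. Moreover $u\in R^{j'}_\sigma(x_{j'})$. The vertices at distance at most $900$ from $u$ in $H$ all lie in $P_{j'}$, and hence in $R^{j'}_\rho(x_{j'})$. By \ref{ball} they have weight at least $827$, contrary to (1). This proves (3).

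\bigskip
Let there be $n$ slow values of $j$. We may assume that $n>0$, for otherwise $D(v)\le0$. Let $W$ be the union of the sets $W_j$. By (2) and (3),
$$D(v)=O(n\alpha/k),\qquad\|W\|=\Omega(nk\beta),\qquad\pi_B(W)=O(n\alpha).$$
Since $\alpha\le c\sqrt k\,\beta$ and $c$ is small, $\pi_B(W)\le\|W\|/2$, and so $\chi_B^2\ge\|W\|/4$ by \ref{uneven}. Also $k\beta^2\ge\alpha^2/c^2\ge\alpha/(2c^2k)$. Therefore
$$\beta\chi_B^2=\Omega(nk\beta^2)=\Omega\left(\frac{n\alpha}{c^2k}\right),$$
which is at least $D(v)$ when $c$ is sufficiently small. This proves \ref{ratio}.~\bbox

\end{document}
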